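\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\LL{\mathbb{L}}
\def\a{\alpha}
\def\la{\lambda}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cH{{\cal H}}
\def\Oc{{\cal O}}
\def\m{\mathfrak{m}}
\def\ov{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\title{Hodge numbers of complete intersections\\ in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small I compute all Betti numbers and all mixed Hodge numbers of a generic complete
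intersection in a complex reductive group. The equations are matrix coefficients of arbitrary
representations. The Hodge--Deligne polynomial is given by a formula in terms of the weight
polytopes, in which lattice points are counted with Hall--Littlewood multiplicities. A Lefschetz
theorem that requires no ampleness then separates the cohomology groups. For arbitrary spherical
homogeneous spaces, the Hodge--Deligne polynomial is found by a recursion.}

\section{Introduction and main results}

Let $G$ be a connected complex reductive group of dimension $n$, and let $\pi_i:G\to GL(V_i)$,
$i=1,\ldots,m$, be nonzero finite-dimensional representations. A linear function $\ell_i$ on
$\End(V_i)$ gives a matrix coefficient $f_i=\ell_i\circ\pi_i$ and a hypersurface
$H_i=\{f_i=0\}\subset G$. The subject of this paper is the cohomology of
$$Y=H_1\cap\ldots\cap H_m$$
for generic $\ell_1,\ldots,\ell_m$ (see Section \ref{s.prelim} for the meaning of ``generic'').
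The section of $G$ by an affine hyperplane in a representation $\pi$ is the case $\pi_i=\pi\oplus1$.

When $G$ is a torus, the Euler characteristic of $Y$ is given by the theorem of Bernstein,
Khovanskii and Kouchnirenko \cite{Kho}. Danilov and Khovanskii \cite{DK} found an algorithm for the
Hodge--Deligne polynomial of $Y$, which gives all mixed Hodge numbers if the Newton polytopes have
full dimension. Batyrev and Borisov \cite{BB} replaced the algorithm by a formula, using the work of
Denef and Loeser \cite{DL}.

Less is known for other groups. Kazarnovskii \cite{Kaz} and Brion \cite{Br1} counted the points of
$Y$ for $m=n$. Kiritchenko \cite{Ki1} defined Chern classes of $G$ and proved an adjunction formula
for the Euler characteristic of intersections of hyperplane sections in faithful representations.
In \cite{Ki2} she turned it into an integral over the weight polytope. Kaveh and Khovanskii
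\cite{KK} computed the arithmetic genus and some of the numbers $h^{p,0}$. Brion \cite{Br3} posed
the problem of extending the Danilov--Khovanskii theory to homogeneous spaces. He observed that
for hypersurfaces that are ample on a regular compactification, the Betti numbers and the
dimensions of the Hodge filtration reduce to a Riemann--Roch computation
(\cite{Br3}, Subsection 1.3). This does not give the weight filtration, and the $H_i$ are in general
not ample on any regular compactification.

Here I solve this problem for reductive groups, with no assumption on the representations.
Recall that the {\em Hodge--Deligne polynomial} of a variety $A$ is
$$E(A)=E(A;u,v)=\sum_{k,a,b}(-1)^kh^{a,b}(H^k_c(A))\,u^av^b .$$
Its value at $u=v=1$ is the Euler characteristic. Throughout the paper, $q=uv$.

To state the results, fix a maximal torus of $G$ with character lattice $\La$, the roots
$R\supset R^+$, the Weyl group $W$ and an invariant inner product. Let $\rho$ be the half sum of
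the positive roots. For a root system $R'$, put $[R']_t=\sum_wt^{l(w)}$, where $w$ runs over the
Weyl group of $R'$ and $l$ is the length. For a weight $\la$, put
$$p_\la(t)=\sum_{\Theta\subset R^+}(-t)^{|\Theta|}\prod_{\a\in R^+}
\frac{(\la+\rho-\sum_{\beta\in\Theta}\beta,\ \a)}{(\rho,\a)}.$$
This is the value at the identity of the unnormalized Hall--Littlewood polynomial.

Let $P_i$ be the weight polytope of $\pi_i$. For $I\subset[m]=\{1,\ldots,m\}$, let
$C_I\subset(\La\oplus\Z^I)\otimes\R$ be the cone generated by the polytopes $P_i\times\{e_i\}$,
$i\in I$. In particular, $C_\emptyset=\{0\}$. Denote by $\deg$ the sum of the coordinates in $\Z^I$.
A face $F$ of $C=C_I$ is {\em dominant} if its relative interior $F^\circ$ meets the closed dominant
chamber. Only dominant faces will be used. Let $R_F$ be the set of roots in the linear span of $F$,
and let $R^F$ and $R^\la$ be the sets of roots orthogonal to $F$ and to $\la$. Put
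$\delta_F=\dim F+|R|-|R^F|$ and
\begin{equation}\label{e.S}
S_F(t)=\frac{(1-t)^{\dim F}}{[R^F]_t}\sum_{\la}\frac{p_\la(t)^2}{[R^\la]_t}\,t^{-\deg\la},
\end{equation}
where $\la$ runs over the dominant lattice points of $F^\circ$. This Laurent series in $t^{-1}$
turns out to be a polynomial in $t$. So only the points with $\deg\la\le\dim F+|R|$ are needed
to compute it. For $F\subset Q$, put
$$r_{F,Q}(q)=(q-1)^{\dim Q-\dim F}\,q^{|R^F\cap R_Q|/2}\,
\frac{[R^F]_q^2}{[R^Q]_q^2\,[R^F\cap R_Q]_q}.$$
There are unique polynomials $g_{F,Q}$ such that $g_{Q,Q}=1$,
$\deg g_{F,Q}<(\delta_Q-\delta_F)/2$ for $F\ne Q$, and
\begin{equation}\label{e.g}
q^{\delta_Q-\delta_F}g_{F,Q}(q^{-1})=\sum_{F\subset F'\subset Q}r_{F,F'}(q)\,g_{F',Q}(q)
\end{equation}
(see Lemma \ref{l.g}). Let $(g^*_{F,Q})$ be the inverse of the unitriangular matrix $(g_{F,Q})$, and put
$$\Phi_C(u,v)=\sum_{F\subset Q\subset C}v^{\delta_Q}\,S_F(u/v)\,g_{F,Q}(u/v)\,g^*_{Q,C}(uv).$$
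Finally, let $K_I$ be the identity component of the kernel of $G\to\prod_{i\in I}PGL(V_i)$.
Thus $K_\emptyset=G$. A connected reductive group $K$ with root system $R'$ has
$E(K)=(q-1)^{\rk K}q^{|R'|/2}[R']_q$.

\begin{thm}\label{t.E}
For arbitrary representations $\pi_1,\ldots,\pi_m$, the generic complete intersection $Y$ satisfies
$$E(Y;u,v)=(uv)^{-m}\sum_{I\subset[m]}E(K_I)\,\Phi_{C_I}(u,v).$$
\end{thm}

The number computed by the main theorem of \cite{Ki1} is the value of this polynomial at $u=v=1$.
The next theorem allows one to pass from $E(Y)$ to the individual cohomology groups. Put
$Y_I=\bigcap_{i\in I}H_i$.

\begin{thm}\label{t.L}
Suppose that $K_{[m]}$ is trivial. Then for $k<n-m$ the Mayer--Vietoris complex
$$0\to H^k(G)\to\bigoplus_{|I|=1}H^k(Y_I)\to\bigoplus_{|I|=2}H^k(Y_I)\to\ldots\to H^k(Y)\to0$$
of rational cohomology groups is exact.
\end{thm}

The assumption on $K_{[m]}$ costs nothing, since one can divide by this group. Namely, put
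$\ov Y_I=Y_I/K_I\subset G/K_I$ and $d_I=\dim G/K_I-|I|$. Consider the mixed Hodge polynomial
$\mu(A)=\sum h^{a,b}(H^k(A))u^av^bz^k$. For a connected reductive group it equals
$\prod(1+q^ez^{2e-1})$, where $e$ runs over the degrees of the basic invariants of the Weyl
group \cite{De}.

\begin{cor}\label{c.all}
We have $\mu(Y_I)=\mu(K_I)\mu(\ov Y_I)$ and $\mu(\ov Y_\emptyset)=1$. For $I\ne\emptyset$, the
polynomial $\mu(\ov Y_I)$ vanishes if $d_I<0$. Otherwise it is the unique polynomial of degree at
most $d_I$ in $z$ such that
\begin{align*}
\mu(\ov Y_I)&\equiv\sum_{J\subsetneq I}(-1)^{|I|-|J|-1}\mu(K_J/K_I)\,\mu(\ov Y_J)\pmod{z^{d_I}},\\
\mu(\ov Y_I)|_{z=-1}&=q^{d_I}\,E(Y_I;u^{-1},v^{-1})/E(K_I;u^{-1},v^{-1}).
\end{align*}
Together with Theorem \ref{t.E}, this gives every number $h^{a,b}(H^k(Y))$ in terms of the root
datum of $G$ and the weight polytopes.
\end{cor}

The proof of Theorem \ref{t.E} follows the plan of \cite{DL,BB}, with toric varieties replaced by
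reductive monoids. The polynomials $g_{F,Q}$ are the local intersection cohomology polynomials of
these monoids, for which an equivalent recursion is due to Brion and Joshua \cite{BJ}. The main new
step is the lattice point formula (\ref{e.S}) for the Hodge filtration (Section \ref{s.HL}).
In the torus case this step is easy, because the logarithmic tangent bundle is trivial.
Theorem \ref{t.L} is proved in Section \ref{s.L} by a reduction to a theorem of Conca and Herzog
\cite{CH} on products of ideals.

Section \ref{s.sph} treats arbitrary spherical homogeneous spaces. The result there is weaker.
The Hodge--Deligne polynomial is given by a recursion rather than by a formula, and the individual
cohomology groups are found only under additional assumptions.

Cohomology has rational coefficients unless otherwise stated. The degree of a polynomial in $u,v$
is its total degree. I use the fact that $E$ is additive, and that it is multiplicative in
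Zariski locally trivial fibrations and in principal bundles of connected linear groups.

\section{Compactifications and reductive monoids}\label{s.prelim}

This section collects the known facts that are needed below.

\paragraph{Generic collections.}
Choose a projective regular compactification $X$ of $G$ (see \cite{Br2,Ki1}) to which all the maps
$G\to\P(\End V_i)$ extend. Call $(\ell_1,\ldots,\ell_m)$ {\em generic} if, for some such $X$, the
preimages in $X$ of the hyperplanes $\ell_i=0$ and the components of $X\setminus G$ are smooth
divisors that meet transversally. For fixed $X$, these collections form a dense Zariski open set,
by Bertini's theorem. Over this connected set the varieties $Y_I$ form a topologically locally
trivial family with a relative normal crossings compactification. Hence their mixed Hodge numbers
are constant. In the proofs we may therefore shrink the open set whenever convenient.

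\paragraph{Reductive monoids.}
Fix $I\ne\emptyset$. Let the group $\Ga=G\times(\C^*)^I$ act on $V=\bigoplus_{i\in I}V_i$ by
$\pi(g,s)=\bigoplus s_i\pi_i(g)$. The diagonal subgroup $\C^*\subset(\C^*)^I$ acts by scalars, and
the weights of $\pi$ generate the cone $C=C_I$. Let $T$ be the maximal torus of $\Ga$. Let $\cM$ be
the normalization of the closure of $\pi(\Ga)$ in the function field of $\Ga/(\ker\pi)^\circ$. This
is a normal reductive monoid with a finite $\Ga\times\Ga$--equivariant map to $\End(V)$.

A reflection preserves a face $F$ if and only if its root lies in $R_F\sqcup R^F$. If $F$ is dominant,
then $R_F\sqcup R^F$ is the root system of the Levi subgroup $L_F$ of a standard parabolic subgroup
$\mathsf P_F\subset\Ga$. Let $\Ga^F$ be the connected normal subgroup of $L_F$ with root system
$R^F$ whose maximal torus is the common kernel of the characters in $\Span F$.

\begin{thm}\label{t.monoid}{\em (\cite{AB}; \cite{BJ}, Sections 3 and 5)}
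1) The $\Ga\times\Ga$--orbits $O_F\subset\cM$ are indexed by the dominant faces of $C$, and
$O_F\subset\ov O_Q$ if and only if $F\subset Q$. All stabilizers are connected. The orbit $O_F$
contains a point $e_F$ that maps to the projector onto the sum of the weight spaces with weights in $F$.

2) The orbit $O_F$ is the homogeneous bundle over $\Ga/\mathsf P_F\times\Ga/\mathsf P_F^-$ with fiber
$L_F/\Ga^F$. Its dimension is $\delta_F$.

3) There is a transversal slice $\cN_F$ to $O_F$ at $e_F$ that is contracted to $e_F$ by an action
of $\C^*$. It is the normal monoid associated with the group $\Ga^F$ and the image of $C$ modulo
$\Span F$. Its orbits are the sets $\cN_F\cap O_Q$ for $Q\supset F$. They correspond to the images of
the faces $Q$, and are described as in 2).
\end{thm}

The roots of $\Ga^F$ that are orthogonal to the image of $Q$ form the set $R^Q$, and those that lie in
its span form $R^F\cap R_Q$. So $\cN_F\cap O_Q$ is a bundle over a product of two flag varieties,
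each with $E=[R^F]_q/([R^Q]_q[R^F\cap R_Q]_q)$. The fiber is a reductive group of rank
$\dim Q-\dim F$ with root system $R^F\cap R_Q$. Therefore
\begin{equation}\label{e.r}
E(\cN_F\cap O_Q)=r_{F,Q}(q),\qquad\dim(\cN_F\cap O_Q)=\delta_Q-\delta_F.
\end{equation}

For $F\ne0$, put $U_F=O_F/\C^*$. Let $Z_F\subset U_F$ be the preimage of a generic hyperplane of
$\P(\End V)$. Define
$$\varphi_F(u,v)=qE(Z_F)-E(U_F)\quad(F\ne0),\qquad\varphi_0=1.$$
The aim of the next two sections is to prove that $\varphi_C=\Phi_C$.

\paragraph{The Hodge filtration.}
Let $X$ be a smooth projective variety, and let $U=X\setminus D$ be the complement to a divisor with
simple normal crossings. By \cite{De}, we have
${\rm Gr}_F^aH_c^{a+b}(U,\C)=H^b(X,\Omega^a(\log D)(-D))$. Thus $E(U;t,1)=\chi(X,\xi)$, where
$$\xi=\sum_a(-t)^a[\Omega^a(\log D)(-D)]\in K(X)[t].$$
Let $Z\subset U$ be the open part of a smooth divisor in $|\cL|$ that is transverse to $D$. The conormal
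sequence and the Koszul resolution give
\begin{equation}\label{e.adj}
E(Z;t,1)=\chi\Big(X,\ \xi\,\frac{1-\cL^{-1}}{1-t\cL^{-1}}\Big).
\end{equation}
This makes sense in $K(X)\otimes\Q(t)$, since $\cL-1$ is nilpotent. Expanding at $t=\infty$, we get
\begin{equation}\label{e.series}
tE(Z;t,1)-E(U;t,1)=\chi\Big(X,\frac{(t-1)\,\xi}{1-t\cL^{-1}}\Big)
=(1-t)\sum_{k\ge1}t^{-k}\chi(X,\xi\cL^k).
\end{equation}

\section{Logarithmic forms and lattice points}\label{s.HL}

This section is devoted to the following statement.

\begin{prop}\label{p.S}
For every dominant face $F$, we have $\varphi_F(t,1)=S_F(t)$.
\end{prop}

For $x\in T$, put
$$c(x)=\prod_{\a\in R^+}\frac{1-tx^{-\a}}{1-x^{-\a}},\qquad
{\bf P}_\la(x)=\sum_{w\in W}w\big(x^\la c(x)\big).$$
By Weyl's character and dimension formulas, ${\bf P}_\la$ is a Laurent polynomial and
${\bf P}_\la(1)=p_\la(t)$. Macdonald's identity \cite{Mac} says that ${\bf P}_0=[R]_t$. This proves the
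proposition for $F=0$, so assume that $F\ne0$. For a rational function $h$ on $T$, put
$$\langle h\rangle=\sum_{(w,w')\in W\times W}(w,w')\big(c(x)c(y)h(xy)\big).$$
This is a rational function of $(x,y)\in T\times T$.

\subsection{Localization}

Put $s=\dim F-1$ and $\Pi=F\cap\{\deg=1\}$. Let $\Delta$ be the set of simple roots in $R_F$. The
variety $U_F$ is a homogeneous bundle whose fiber is the reductive group $\Ga_F=L_F/(\Ga^F\C^*)$.
This group has root system $R_F$. Its characters are the lattice points of degree zero in $\Span F$.

Choose a smooth projective fan that subdivides the dominant chamber of $\Ga_F$ and on whose cones
the support function of $\Pi$ is linear. It defines a regular compactification of $\Ga_F$. Let
$X\supset U_F$ be the associated bundle over $\Ga/\mathsf P_F\times\Ga/\mathsf P_F^-$. The map
$U_F\to\P(\End V)$ extends to $X$ (see \cite{Tim}). Let $\cL$ be the pull-back of $\Oc(1)$.

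A maximal cone $\sigma$ of the fan determines a vertex $v_\sigma$ of $\Pi$ and a basis
$\gamma_1,\ldots,\gamma_s$ of the character lattice of $\Ga_F$. Namely, the linear functions in
$\sigma$ attain their maximum over $\Pi$ at $v_\sigma$, and the $\gamma_i$ generate the cone of vectors
on which these functions are nonpositive. The cone $\sigma$ also determines a closed orbit of $X$. This
orbit is the product of two opposite flag varieties of $\Ga$ whose Levi subgroups have root system
$R^F$. Its base point maps to the projector onto the weight space of weight $v_\sigma$. All
$T\times T$--fixed points of $X$ are translates of these base points by $W\times W$ (see \cite{Br2}).

Let $(x,y)\in T\times T$ act by $a\mapsto x^{-1}ay^{-1}$. At the base point, the fiber of $\cL$ has
character $(xy)^{v_\sigma}$. The cotangent space to the closed orbit has characters $x^{-\a}$ and
$y^{-\a}$ for $\a\in R^+\setminus R^F$. The conormal space has characters $(xy)^{\gamma_i}$. In
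$\Omega^1(\log D)$ the last $s$ characters are replaced by trivial ones, and their product is the
character of $\Oc(-D)$.

Now apply the Atiyah--Bott fixed point formula. By Macdonald's identity for $R^F$, the sum over the fixed
points of a closed orbit can be written as a sum over $W\times W$ divided by $[R^F]_t^2$. We get the
following formula for the equivariant Euler characteristic:
\begin{equation}\label{e.loc}
\chi^{T\times T}(X,\xi\cL^k)=\frac{(1-t)^s}{[R^F]_t^2}\,\langle h_k\rangle,\qquad
h_k(z)=\sum_\sigma z^{kv_\sigma}\prod_{i=1}^s\frac{z^{\gamma_i}}{1-z^{\gamma_i}}.
\end{equation}

Fix $k\ge1$. Let $\Pi'$ be the image of $k\Pi$ under the homothety centered at its barycenter, with a
rational ratio slightly less than $1$. It is invariant under the Weyl group of $R_F$, and its lattice
points are those of the relative interior of $k\Pi$. The term of $h_k$ indexed by $\sigma$ is the
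generating function of the lattice points in $v'_\sigma+\cone(\gamma_1,\ldots,\gamma_s)$, where
$v'_\sigma$ is the corresponding vertex of $\Pi'$. Our fan refines the normal fan of the polyhedron
$$\Pi'-\cone(\Delta).$$
By Brion's theorem on lattice points in polyhedra (see \cite{Bar}), $h_k$ is the generating function of
the lattice points of this unbounded polyhedron. The refinement does not affect the sum, since it changes
the tangent cones only by cones that contain lines.

\subsection{Reduction to dominant weights}

We cut the polyhedron into cones, using the retraction onto the dominant chamber that is familiar
from Langlands' combinatorial lemma. Most of the cones will contribute nothing.

Let $\mathbb A$ be the affine span of $k\Pi$, and let $\mathbb A^+\subset\mathbb A$ be given by the
inequalities $(\,\cdot\,,\a)\ge0$, $\a\in\Delta$. For $\nu\in\mathbb A^+$, put
$J_\nu=\{\a\in\Delta:(\nu,\a)=0\}$. The cone $\nu-\cone(J_\nu)$ consists of the points of $\mathbb A$
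whose nearest point in $\mathbb A^+$ is $\nu$. So these cones form a partition of $\mathbb A$.

\begin{lemma}\label{l.cut}
The polyhedron $\Pi'-\cone(\Delta)$ is the disjoint union of the cones $\nu-\cone(J_\nu)$ over all
$\nu\in\Pi'\cap\mathbb A^+$.
\end{lemma}

\begin{proof}
These cones clearly lie in the polyhedron. Let $\nu\in\mathbb A^+\setminus\Pi'$. Let $\nu'$ be the point
of $\Pi'$ nearest to $\nu$, and put $\eta=\nu-\nu'$. The function $(\eta,\,\cdot\,)$ attains its maximum
over $\Pi'$ at $\nu'$, and $(\eta,\nu)>(\eta,\nu')$.

Suppose that $(\eta,\a)<0$ for some $\a\in\Delta$. Then $(\eta,\nu'-s_\a\nu')\ge0$ gives
$(\nu',\a)\le0$, and hence $(\nu,\a)<0$, which is impossible. Therefore $(\eta,\,\cdot\,)$ is at most
$(\eta,\nu')$ on the whole polyhedron. On the other hand, the reflections $s_\a$ with $\a\in J_\nu$ fix
$\nu$, and hence fix $\nu'$ and $\eta$. So $(\eta,\,\cdot\,)$ equals $(\eta,\nu)$ on $\nu-\cone(J_\nu)$,
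and this cone misses the polyhedron.
\end{proof}

Only finitely many of the cones in the lemma contain lattice points, because the vertex of such a cone
has bounded denominators. It follows that
\begin{equation}\label{e.cones}
h_k(z)=\sum_\nu\sum_\kappa\frac{z^\kappa}{\prod_{\a\in J_\nu}(1-z^{-\a})},
\end{equation}
where $\nu\in\Pi'\cap\mathbb A^+$, and $\kappa$ runs over the lattice points of the form
$\nu-\sum_{\a\in J_\nu}a_\a\a$ with $0\le a_\a<1$.

For a set $J$ of simple roots, denote by $W_J$, $[J]_t$ and $c_J$ the Weyl group, its length generating
function, and the function $c$ of the root subsystem generated by $J$.

\begin{lemma}\label{l.cancel}
Let $\kappa=\nu-\sum_{\a\in J}a_\a\a$ be a lattice point, where $\nu$ is orthogonal to $J$ and
$0\le a_\a<1$. Put $h(z)=z^\kappa/\prod_{\a\in J}(1-z^{-\a})$. Then
$$\langle h\rangle={\bf P}_\nu(x){\bf P}_\nu(y)/[J]_t\quad\mbox{if }\kappa=\nu,\qquad
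\langle h\rangle=0\quad\mbox{otherwise}.$$
\end{lemma}

\begin{proof}
The function $c/c_J$ is $W_J$--invariant. In view of Macdonald's identity for $J$, it is enough to show that
$$\Xi=\sum_{(w,w')\in W_J\times W_J}(w,w')\big(c_J(x)c_J(y)h(xy)\big)$$
equals $[J]_t(xy)^\nu$ if $\kappa=\nu$, and vanishes otherwise.

Let us check that $\Xi$ is a Laurent polynomial. Its terms have at most simple poles, along hypersurfaces
$x^\beta=1$, $y^\beta=1$ and $x^\beta y^{\beta'}=1$, where $\beta$ and $\beta'$ are roots. The reflection
$s_\beta$ fixes the hypersurface $x^\beta=1$ pointwise, so an $s_\beta$--invariant function cannot have
a simple pole along it. This excludes the poles of the first two kinds.

The terms that have a pole along a given component of the third kind come in pairs $(w,w')$,
$(ws_\a,w's_\a)$, where $\a\in J$ labels the vanishing factor in the denominator of $h$. By symmetry,
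consider the pair with $w=w'=1$, so that the hypersurface is $(xy)^\a=1$. On this hypersurface,
$c_J(s_\a x)c_J(s_\a y)=c_J(x)c_J(y)$, because $s_\a$ permutes the positive roots other than $\a$ and
$x^\a=y^{-\a}$. Moreover, $h(z)+h(s_\a z)$ has no pole along $z^\a=1$. Hence the two poles cancel.

Now put $x=\exp(\tau a)$ and $y=\exp(\tau b)$ for generic real $a$ and $b$, and let $\tau\to+\infty$.
Each term of $(xy)^{-\nu}\Xi$ is a product of factors $(1-t\zeta)/(1-\zeta)$ and
$\zeta^{a_\a}/(1-\zeta)$, where $\zeta$ tends to $0$ or $\infty$. All these factors have finite limits.
Thus $(xy)^{-\nu}\Xi$ is a finite sum of exponentials that is bounded along all generic rays, and so it is
constant. If some $a_\a$ is positive, then the corresponding factor tends to zero in every term, and
$\Xi=0$. If all $a_\a$ vanish, take $a$ strictly dominant and much larger than $b$. The terms with
$w\ne1$ tend to zero, since $w$ sends some $\a\in J$ to a negative root. The sum of the remaining terms
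tends to $\sum_{w'}w'c_J(y)=[J]_t$.
\end{proof}

\paragraph{Proof of Proposition \ref{p.S}.}
Substitute (\ref{e.cones}) into (\ref{e.loc}), apply Lemma \ref{l.cancel}, and put $x=y=1$. We get
$$\chi(X,\xi\cL^k)=\frac{(1-t)^s}{[R^F]_t^2}\sum_\nu\frac{p_\nu(t)^2}{[J_\nu]_t},$$
where $\nu$ runs over the lattice points of $F^\circ\cap\mathbb A^+$. A reflection that fixes a point of
$F^\circ$ preserves $F$. So the roots outside $R_F\sqcup R^F$ do not vanish on $F^\circ$. Since $F$ is
dominant, our points $\nu$ are exactly the dominant lattice points of degree $k$ in $F^\circ$, and
$[R^\nu]_t=[R^F]_t[J_\nu]_t$. It remains to use (\ref{e.series}). \qed

\section{Intersection cohomology and proof of Theorem \ref{t.E}}

\subsection{Purity}

Denote by $IC_Q$ the intersection complex of $\ov O_Q$, normalized so that it is the constant sheaf in
degree zero on $O_Q$. By Saito's theory \cite{Sa}, its stalks and its cohomology groups carry mixed Hodge
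structures. The intersection cohomology of a projective variety $X$ is pure and satisfies Poincar\'e
duality and the weak Lefschetz theorem. Denote its Hodge--Deligne polynomial by $IE(X)$.

\begin{lemma}\label{l.g}
The polynomials $g_{F,Q}$ exist and are unique. The Hodge--Deligne polynomial of the stalk of $IC_Q$ at a
point of $O_F$ is $g_{F,Q}(uv)$.
\end{lemma}

\begin{proof}
Denote the polynomial of the stalk by $\tilde g_{F,Q}(u,v)$. The cohomology sheaves of $IC_Q$ are
equivariant and the stabilizers are connected, so these sheaves are constant on every orbit. Hence, for a
locally closed $A\subset\ov O_Q$, the Hodge--Deligne polynomial of $H^*_c(A,IC_Q)$ is
\begin{equation}\label{e.strat}
\sum_{F\subset Q}\tilde g_{F,Q}\,E(A\cap O_F).
\end{equation}
Take $A=\cN_F\cap\ov O_Q$, and put $\delta=\delta_Q-\delta_F$. By transversality, $IC_Q$ restricts to the
intersection complex of $A$. Since $A$ is contracted to $e_F$, the group $IH^*(A)$ is the stalk at $e_F$.
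Poincar\'e duality on $A$, together with (\ref{e.r}) and (\ref{e.strat}), gives
$$q^\delta\tilde g_{F,Q}(u^{-1},v^{-1})-\tilde g_{F,Q}(u,v)=
\sum_{F\subsetneq F'\subset Q}r_{F,F'}(q)\,\tilde g_{F',Q}(u,v).$$
For $F\ne Q$, the stalk has cohomology only in degrees $k<\delta$, with weights at most $k$. So
$\tilde g_{F,Q}$ has degree less than $\delta$, and it is the negative of the part of degree less than
$\delta$ in the right hand side. By descending induction on $F$, it is a polynomial in $q$. The same
argument shows that the solution of (\ref{e.g}) is unique.
\end{proof}

\begin{lemma}\label{l.pure}
The polynomial $\Psi_Q=\sum_{F\subset Q}\varphi_F(u,v)\,g_{F,Q}(uv)$ is homogeneous of degree $\delta_Q$.
\end{lemma}

\begin{proof}
We may assume that $Q\ne0$. Put $\delta=\delta_Q$. The projective variety $X=(\ov O_Q\setminus O_0)/\C^*$
has dimension $\delta-1$ and is finite over $\P(\End V)$. Let $Z\subset X$ be the preimage of a generic
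hyperplane. The intersection complex of $X$ restricts to that of $Z$. As in (\ref{e.strat}), we get
$$\Psi_Q=g_{0,Q}(q)+q\,IE(Z)-IE(X).$$
The Gysin map $IH^k(Z)(-1)\to IH^{k+2}(X)$ is an isomorphism for $k>\delta-2$. By purity, $\Psi_Q$ has
degree at most $\delta$.

Consider the involution $p(u,v)\mapsto q^\delta p(u^{-1},v^{-1})$. By Poincar\'e duality, it fixes
$q\,IE(Z)$ and takes $IE(X)$ to $q\,IE(X)$. By (\ref{e.g}) with $F=0$, it takes $g_{0,Q}$ to
$g_{0,Q}+(q-1)IE(X)$. So it fixes $\Psi_Q$, and $\Psi_Q$ has no terms of degree less than $\delta$ either.
\end{proof}

\subsection{Applications}\label{ss.proof}

\paragraph{Proof of Theorem \ref{t.E}.}
By Lemma \ref{l.pure} and Proposition \ref{p.S},
$$\Psi_Q(u,v)=v^{\delta_Q}\Psi_Q(u/v,1)=v^{\delta_Q}\sum_{F\subset Q}S_F(u/v)\,g_{F,Q}(u/v).$$
Inverting the matrix $(g_{F,Q})$ in the definition of $\Psi_Q$, we get
$\varphi_C=\sum_Q\Psi_Q\,g^*_{Q,C}(uv)=\Phi_C$.

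Now use the Cayley trick, as in \cite{DK}. Let $Z\subset G\times\P^{m-1}$ be given by the equation
$\sum s_if_i(g)=0$. Its fibers over $Y$ are isomorphic to $\P^{m-1}$, and its other fibers are hyperplanes.
Hence
\begin{equation}\label{e.cayley}
qE(Z)-E(G\times\P^{m-1})=q^mE(Y)-E(G).
\end{equation}
The variety $G\times\P^{m-1}$ is the disjoint union of the strata $(G\times(\C^*)^I)/\C^*$ for
$I\ne\emptyset$. The stratum indexed by $I$ is a principal $K_I$--bundle over $U_{C_I}$, and its
intersection with $Z$ is the preimage of $Z_{C_I}$. So it contributes $E(K_I)\Phi_{C_I}$ to the left hand
side of (\ref{e.cayley}). The term $E(G)$ is $E(K_\emptyset)\Phi_{C_\emptyset}$. \qed

\paragraph{Example: $G=SL_2(\C)$.}
Let $m=1$ and $P_1=[-N,N]$, where $N\ge1$. The dominant faces are $0$, a ray $F$ and the cone $C$, with
$\delta=0,3,4$. We have $g_{0,F}=1+q$, $g_{0,C}=g_{F,C}=1$ and $p_\la(t)=\la+1-t(\la-1)$. Summing the
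series (\ref{e.S}), we find
$$\Psi_F=-(N-1)^2uv(u+v),\qquad\Psi_C=uv(au^2+buv+av^2),$$
where $a=(N-1)(N-2)(2N-3)/6$ and $b=(4N^3-9N^2+11N-3)/3$. Since $\Phi_C=\Psi_C-\Psi_F+q$ and
$E(G)=q^3-q$, we get
$$E(Y)=u^2v^2+a(u^2+v^2)+buv+(N-1)^2(u+v).$$
By Corollary \ref{c.all}, the surface $Y$ is connected and $H^1(Y)=0$. The Hodge numbers of $H^2(Y)$ are
$h^{2,0}=h^{0,2}=a$, $h^{1,1}=b$ and $h^{2,1}=h^{1,2}=(N-1)^2$. At $u=v=1$ we recover the Euler
characteristic $2N^3-4N^2+4N$ found by Kaveh \cite{Kav}.

\section{A Lefschetz theorem and proof of Theorem \ref{t.L}}\label{s.L}

In this section, only the homomorphisms $G\to PGL(V_i)$ matter, and I do not assume that they lift to
linear representations. This allows one to replace $G$ by $G/K_I$.

\subsection{Preliminaries}

Put $\cH=H^*(G)$, and let $\cH_I=H^*(G/K_I)\subset\cH$. The group $G$ is isogenous to
$K_I\times G/K_I$. So $\cH$ is free over $\cH_I$, and its quotient by the ideal generated by $\cH_I^{>0}$ is
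$H^*(K_I)$. By the Leray--Hirsch theorem, there is an isomorphism of mixed Hodge structures
\begin{equation}\label{e.LH}
\cH\otimes_{\cH_I}H^*(\ov Y_I)\simeq H^*(Y_I).
\end{equation}
The variety $\ov Y_I$ is either empty or smooth and affine of pure dimension $d_I$. Hence
$H^k(\ov Y_I)=0$ for $k>d_I$.

The proof of the next lemma is the argument of Beilinson's basic lemma \cite{Be}.

\begin{lemma}\label{l.basic}
If $K_{[m]}$ is trivial, then $H^k(G,H_1\cup\ldots\cup H_m)=0$ for $k<n$.
\end{lemma}

\begin{proof}
The map $\psi:G\to\prod\P(\End V_i)$ is quasi-finite and affine, so $R\psi_*\Q[n]$ is perverse. Let $A$ be
the product of the affine spaces $\{\ell_i\ne0\}$. Take $X$ as in the definition of a generic collection.
Let $j:G\to X$ be the inclusion, and let $X'\subset X$ be the preimage of $A$. By transversality, extension
by zero across the hyperplane sections commutes with $Rj_*$. Together with proper base change, this gives
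$$H^k(G,H_1\cup\ldots\cup H_m)=H^k_c(X',Rj_*\Q)=H_c^k(A,R\psi_*\Q).$$
Since $A$ is affine, the last group vanishes for $k<n$ by Artin's theorem.
\end{proof}

\subsection{An algebraic model}

For $B\subset I$, let $A_{B,I}$ be the quotient of $\cH$ by the ideal generated by the homogeneous elements
of $\cH_J$ of degree greater than $d_J-d_B$, for all $J$ with $B\subset J\subset I$. Put $A_{B,I}=0$ if
$B\not\subset I$. The natural surjections, with the usual signs, define a complex $A_B^\bullet$ of graded
modules with $A_B^j=\bigoplus_{|I|=j}A_{B,I}$.

\begin{lemma}\label{l.model}
If $K_{[m]}$ is trivial, then $H^j(A_B^\bullet)$ vanishes in every degree $k$ such that $j+k+d_B<n$.
\end{lemma}

\begin{proof}
{\em Reduction to $B=\emptyset$.} Taking $J=B$, we see that the $A_{B,I}$ are quotients of $H^*(K_B)$. For
$J\supset B$, the image of $\cH_J$ in this ring is $H^*(K_B/K_J)$, and $d_J-d_B=\dim K_B/K_J-|J\setminus B|$.
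So $A_B^\bullet$ is the complex $A_\emptyset^\bullet$ for the group $K_B$ and the indices $i\notin B$,
shifted by $|B|$. As $\dim K_B=n-d_B-|B|$, we may assume that $B=\emptyset$.

{\em Reduction to a torus.} Put $M=H^1(G)$, and let $G_s$, $s\in\Sigma$, be the simple factors of the adjoint
group. There are subspaces $M_i\subset M$ and subsets $\Sigma_i\subset\Sigma$ such that
$$\cH_J=\bigwedge M_J\otimes\bigotimes_{s\in\Sigma_J}H^*(G_s),\qquad
M_J=\sum_{i\in J}M_i,\quad\Sigma_J=\bigcup_{i\in J}\Sigma_i.$$
Here $M_{[m]}=M$ and $\Sigma_{[m]}=\Sigma$. The complex $A_\emptyset^\bullet$ is graded by the degrees $k_s$ in
the factors $H^*(G_s)$. Its component of multidegree $(k_s)$ is the tensor product of
$\bigotimes_sH^{k_s}(G_s)$ with a complex that depends only on $M_i$, $\Sigma_i$, $\dim G_s$ and $k_s$.
Replace each $G_s$ by a torus of the same dimension. Then all these complexes still occur with nonzero
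multiplicity, because $0\le k_s\le\dim G_s$. So we may assume that $\cH=\bigwedge M$ and $\dim M=n$.

{\em The case of a torus.} Let $\m_J$ be the ideal generated by $M_J$. Under the perfect pairing on
$\bigwedge M$, the orthogonal complement of $\m_J^{d_J+1}$ is $\m_J^{|J|}$. (A nonpositive power means the
unit ideal.) So the dual of the degree $k$ part of $A_\emptyset^\bullet$ is the degree $e=n-k$ part of the
complex
$${\cal B}_\bullet,\qquad{\cal B}_j=\bigoplus_{|I|=j}\ \bigcap_{J\subset I}\m_J^{|J|}.$$
We must show that $H_j({\cal B}_\bullet)$ vanishes in all degrees $e>j$.

Consider first the complex defined by the same formula over the symmetric algebra of $M$, with maximal
homogeneous ideal $\m$. Conca and Herzog proved that $\bigcap_{J\subset I}\m_J^{|J|}=\prod_{i\in I}\m_i$, and
that this product has Castelnuovo--Mumford regularity at most $|I|$ (\cite{CH}, Section 3). At a prime other
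than $\m$, some $\m_i$ becomes the unit ideal, and the complex becomes the cone of an identity map. So its
homology has finite length. Hence the spectral sequence of local cohomology shows that
$H_j({\cal B}_\bullet)$ has a filtration by subquotients of the modules $H^p_\m({\cal B}_{j+p})$, $p\ge0$. By
the bound on regularity, these vanish in degrees greater than $(j+p)-p=j$. This proves the claim for the
symmetric algebra. (The same complex is used by Derksen \cite{Der}.)

To pass to the exterior algebra, I use a transposition argument, as in \cite{Ga}. Apply what was just proved
to the subspaces $M_i\otimes\Q^e\subset M\otimes\Q^e$. In the symmetric algebra of $M\otimes\Q^e$, the weight
space of weight $(1,\ldots,1)$ for the diagonal torus of $GL_e$ is $M^{\otimes e}$. Its intersection with
$\m_J^a$ is spanned by the tensors with at least $a$ factors in $M_J$. Now take the part on which the symmetric
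group acts by the sign character. This operation is exact and preserves intersections, and it produces the
degree $e$ part of $\m_J^a\subset\bigwedge M$. The claim for $\bigwedge M$ follows.
\end{proof}

\subsection{The cohomology of complete intersections}

Let $N_B$ be a subspace of $H^{d_B}(\ov Y_B)$ for every $B$. For $J\supset B$, an element of $\cH_J$ of degree
greater than $d_J-d_B$ annihilates the image of $N_B$ in $H^*(\ov Y_J)$, by dimension. So multiplication defines
maps
$$\theta_I:\bigoplus_{B\subset I}A_{B,I}\otimes N_B\to H^*(Y_I),$$
compatible with restriction. Here $N_B$ is placed in degree $d_B$.

\begin{prop}\label{p.model}
The subspaces $N_B$ can be chosen so that all the maps $\theta_I$ are isomorphisms. If $K_{[m]}$ is trivial, then
the complex of Theorem \ref{t.L} is exact at the term $\bigoplus_{|I|=j}H^k(Y_I)$ whenever $j+k<n$.
\end{prop}

\begin{proof}
Put $N_\emptyset=\Q$, and argue by induction on $I$. By (\ref{e.LH}), the map $\theta_I$ is obtained from the
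analogous map for $G/K_I$ by a faithfully flat extension of scalars. So we may assume that $I=[m]\ne\emptyset$,
that $K_{[m]}$ is trivial, and that the $\theta_J$ are isomorphisms for all $J\ne[m]$.

Consider the Mayer--Vietoris spectral sequence
$$E_1^{j,k}=\bigoplus_{|J|=j}H^k(Y_J)\ \Longrightarrow\ H^{j+k}(G,H_1\cup\ldots\cup H_m)$$
and the complex ${\cal A}^\bullet=\bigoplus_{B\ne[m]}A_B^\bullet\otimes N_B$. The map
$\theta:{\cal A}^j\to E_1^{j,*}$ is an isomorphism for $j<m$. By Lemma \ref{l.model}, the complex
${\cal A}^\bullet$ is exact at ${\cal A}^j$ in degree $k$ whenever $j+k<n$. Hence $E_2^{j,k}=0$ for $j\le m-2$ and
$j+k<n$.

Let $j$ be $m-1$ or $m$, and let $j+k<n$. No differential $d_r$ with $r\ge2$ leaves the position $(j,k)$. Those
that enter it come from positions where $E_2$ has just been shown to vanish. So $E_2^{j,k}=E_\infty^{j,k}$, and
this group is zero by Lemma \ref{l.basic}. This proves the second assertion.

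Let $k\le n-m$. In degree $k$ both complexes are exact at $j=m-1$, and ${\cal A}^{m-1}\to{\cal A}^m$ is surjective.
Hence $\theta$ maps the degree $k$ part of ${\cal A}^m$ isomorphically onto the image of $E_1^{m-1,k}$ in $H^k(Y)$.
For $k<n-m$ this image is the whole of $H^k(Y)$. For $k>n-m$ both ${\cal A}^m$ and $H^*(Y)$ vanish in degree $k$.
It remains to take for $N_{[m]}$ a complement to the image of $\theta$ in $H^{n-m}(Y)$.
\end{proof}

\paragraph{Proofs of Theorem \ref{t.L} and Corollary \ref{c.all}.}
If $k<n-m$, then $j+k<n$ for all $j\le m$. So the theorem follows from Proposition \ref{p.model}. The first
assertion of the corollary follows from (\ref{e.LH}). The congruence is Theorem \ref{t.L} for the group $G/K_I$,
since restriction maps are morphisms of mixed Hodge structures and $\mu(Y_J/K_I)=\mu(K_J/K_I)\mu(\ov Y_J)$. The bound
on the degree holds because $\ov Y_I$ is affine. The value at $z=-1$ is given by Poincar\'e duality on $\ov Y_I$ and
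the equality $E(Y_I)=E(K_I)E(\ov Y_I)$. \qed

\section{The case of spherical homogeneous spaces}\label{s.sph}

For a general spherical homogeneous space the stabilizers may be disconnected, and local systems have to be taken
into account. With this change, the algorithm of \cite{DK} can be carried out. Its input consists of the cohomology
of homogeneous spaces and of intersection indices of divisors with the Chern classes defined in \cite{Ki1}.

Let $U=G/H$ be spherical of dimension $d$. Let $\psi:U\to\P(V)$ be an equivariant map, and let $Z\subset U$ be the
preimage of a generic hyperplane. The finite group $H/H^\circ$ is abelian \cite{BP}. Each of its characters defines an
equivariant complex local system $\LL$ of rank one on $U$. The group $H_c^*(Z,\LL)$ is an isotypic component in the
cohomology of the preimage of $Z$ in $G/H^\circ$. So it has Hodge numbers, and the polynomial $E(Z,\LL)$ is defined.
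Extend the definition additively to direct sums of such local systems.

Let $j:U\to X$ be a projective regular compactification to which $\psi$ extends. Let $D_i$ be its boundary divisors,
and let $h$ be the hyperplane class. Let $s_1,\ldots,s_d$ be the Chern roots of the logarithmic tangent bundle. Their
elementary symmetric functions are the Chern classes of $U$ in the sense of \cite{Ki1}. Write the monodromy of $\LL$
around $D_i$ as $\exp(-2\pi\sqrt{-1}\,a_i)$ with $0<a_i\le1$. For an orbit $O\subset X$, let $Z_O\subset O$ be the
preimage of the hyperplane, and put $\LL_O=(j_*\LL)|_O$.

\begin{thm}\label{t.sph}
The polynomials $E(Z,\LL)$ are determined, by induction on $d$, by the following rules.

1) Let $\psi(U)=G/H'$, and let $Z'$ be its hyperplane section. Let $\LL^{k,a,b}$ be the local system on $G/H'$ given by
the action of $H'$ on the Hodge component of type $(a,b)$ of $H^k_c(H'/H,\LL)$. Then
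$$E(Z,\LL)=\sum_{k,a,b}(-1)^ku^av^bE(Z',\LL^{k,a,b}).$$

2) If $\psi$ is quasi-finite, then $E(Z,\LL)$ and $q^{-1}E(U,\LL)$ have the same terms of degree greater than $d-1$.

3) $\displaystyle q^{d-1}E(Z,\LL^*;u^{-1},v^{-1})=\sum_{O\subset X}(1-q)^{\codim O}E(Z_O,\LL_O).$

4) $\displaystyle E(Z,\LL;t,1)=\int_X\frac{1-e^{-h}}{1-te^{-h}}\ \prod_{l=1}^d\frac{s_l(1-te^{-s_l})}{1-e^{-s_l}}\
\prod_i\frac{D_i\,e^{-a_iD_i}}{1-e^{-D_i}}.$
\end{thm}

\begin{proof}
The sheaves $R^k\psi_!\LL$ become constant variations of mixed Hodge structure on the finite cover $G/H'^\circ$. So 1)
follows from the Leray spectral sequence.

For 2), apply the Lefschetz theorem for quasi-finite maps (\cite{GM}, Part II, 1.2) to $G/H^\circ$. By Poincar\'e
duality, the Gysin map $H^k_c(Z,\LL)(-1)\to H_c^{k+2}(U,\LL)$ is an isomorphism for $k>d-1$. This suffices, since
$H^k_c$ has weights at most $k$.

The left hand side of 3) is the Hodge--Deligne polynomial of the ordinary cohomology $H^*(Z,\LL)$. Compute it on the
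closure of $Z$, which is transverse to the boundary. On an orbit $O$ of codimension $c$, the sheaf $R^kj_*\LL$ is the sum
of $\binom ck$ copies of $\LL_O(-k)$. This gives the right hand side.

Formula (\ref{e.adj}) remains true with coefficients in $\LL$ if $\Oc(-D)$ is replaced by the extension of $\LL\otimes\Oc$
on which the flat connection has residues $a_i$. The first Chern class of this extension is $-\sum a_iD_i$ (see
\cite{EV}). The tangent bundle of $X$ has Chern roots $s_l$ and $D_i$, up to trivial summands. So 4) is the Riemann--Roch
theorem.

Now let us run the induction. For $d=0$ the variety $Z$ is empty. If $\dim\psi(U)<d$, use 1). Otherwise $\psi$ is
quasi-finite, and 2) gives the terms of degree greater than $d-1$, for both $\LL$ and $\LL^*$. The summands of 3) with
$O\ne U$ are known by induction, since all orbits are spherical. So 3) gives the terms of degree less than $d-1$. The
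remaining part is homogeneous, and is recovered from 4).
\end{proof}

Let $Y\subset U$ be the zero set of generic sections from $m$ nonzero finite-dimensional invariant linear systems of
$G$--linearized line bundles. Replace $G\times\P^{m-1}$ in Subsection \ref{ss.proof} by the projectivization of the
direct sum of the dual line bundles. Formula (\ref{e.cayley}) still holds, with $U$ in place of $G$, and the coordinate
strata are spherical homogeneous spaces of $G\times(\C^*)^m$. Hence Theorem \ref{t.sph} computes $E(Y)$.

Suppose in addition that $U$ is affine and that each linear system defines a quasi-finite map. Then the Lefschetz theorem
gives $H^k(Y)\simeq H^k(U)$ for $k<d-m$, while $H^k(Y)=0$ for $k>d-m$. In this case $E(Y)$ determines all mixed Hodge
numbers of $Y$. I do not know how to separate the cohomology groups for general spherical spaces without these
assumptions.

\end{document}
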